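\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dynamically defined spectra of Sturmian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a Sturmian Hamiltonian is a Cantor set whose construction follows the continued fraction of the frequency. Broderick conjectured that this set is dynamically defined exactly when the continued fraction is eventually periodic. We prove the conjecture, with the usual Markov definition of such sets, for the diagonal and off-diagonal models at every coupling. The main step is a rigidity theorem valid for all irrational frequencies: a $C^1$ diffeomorphism between pieces of two Sturmian spectra locally multiplies the density of states by a constant. In particular, an arbitrarily small piece of the spectrum, known only up to a $C^1$ change of coordinate, determines the tail of the continued fraction.
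\end{abstract}

\maketitle

\section{Introduction}

A \emph{piece} of a closed set $C\subset\R$ is a nonempty set $C\cap(x,y)$ with $x,y\in\R\setminus C$. Suppose that a Cantor set $C$ is the disjoint union of pieces $C_1,\dots,C_k$, and that $\Psi$ is a $C^r$ map with $|\Psi'|>1$, defined near their convex hulls. Suppose also that each $\Psi(C_i)$ is a piece of $C$ made up of some of the $C_j$, and that $\Psi^n(C_i)=C$ for large $n$. Then $C$ is called \emph{$C^r$ dynamically defined} (see \cite[Chapter 4]{PT}). The limit set of an iterated function system (IFS) on an interval is the special case $\Psi(C_i)=C$.

The Cantor sets studied here are spectra. Let $\alpha=[a_1,a_2,\dots]\in(0,1)$ be irrational, let $s_n=\chi_{[1-\alpha,1)}(n\alpha \bmod 1)$, and define $H$ on $\ell^2(\Z)$ by
\[
(H\psi)_n=b(s_{n+1})\psi_{n+1}+b(s_n)\psi_{n-1}+v(s_n)\psi_n .
\]
In the \emph{diagonal model}, $b\equiv1$, $v(0)=0$ and $v(1)=\lambda>0$. In the \emph{off-diagonal model}, $v\equiv 0$, the numbers $b(0)\ne b(1)$ are positive, and we put $\lambda=|b(0)/b(1)-b(1)/b(0)|$. In both cases we call $H$ a \emph{Sturmian Hamiltonian} with frequency $\alpha$ and coupling $\lambda$. Its spectrum $\Sigma$ is a Cantor set of measure zero \cite{BIST,BP}. We write $\nu$ for the density of states measure, a probability measure with support $\Sigma$, and $\Gamma=\Z+\alpha\Z$.

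For eventually periodic $(a_n)$, the spectrum is governed by a single trace map, which Cantat \cite{Can} proved to be hyperbolic (see also \cite{Gir}). Mei \cite{Mei} deduced that $\Sigma$ is dynamically defined at small coupling. The restriction comes from a transversality condition, which Damanik, Gorodetski and Yessen \cite{DGY} verified at all couplings for the golden mean. In the opposite direction, there are frequencies for which, at large coupling, the Hausdorff and box dimensions of $\Sigma$ differ \cite{LPW}, so that $\Sigma$ is not dynamically defined. This obstruction is rare: at large coupling the two dimensions agree for almost every $\alpha$ \cite{CQ}. Broderick proposed the following, and supported it with a theorem on limit sets of sequences of two IFSs.

\begin{con}[\cite{Br}]\label{conj}
The spectrum $\Sigma$ is dynamically defined precisely when $(a_n)$ is eventually periodic.
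\end{con}

The conjecture was posed for the off-diagonal model. We prove it for both.

\begin{theorem}\label{main}
For every Sturmian Hamiltonian the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The continued fraction of $\alpha$ is eventually periodic.
\item $\Sigma$ is $C^{1+\vre}$ dynamically defined for some $\vre>0$.
\item $\Sigma$ is $C^1$ dynamically defined.
\item Some $C^1$ diffeomorphism of $\R$ maps a piece $X$ of $\Sigma$ onto a piece $X'\subsetneq X$.
\end{enumerate}
If these conditions fail, then $\Sigma$ is not the limit set of any IFS of $C^1$ diffeomorphisms with disjoint images, defined on a finite union of closed intervals.
\end{theorem}

In \cite{Br}, dynamically defined sets are introduced through IFSs. By the last assertion, periodicity is necessary under that definition too. For sufficiency the Markov definition, which is the one used in \cite{Mei}, cannot be avoided (Example \ref{example}).

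We obtain necessity from a theorem that compares two different spectra. Objects attached to a second Sturmian Hamiltonian $\tilde H$ carry a tilde. Its model, frequency and coupling are arbitrary.

\begin{theorem}\label{rigid}
Let $h$ be a $C^1$ diffeomorphism of $\R$ that maps a piece $X$ of $\Sigma$ onto a piece of $\tilde\Sigma$. Then every point of $X$ lies in a piece $Y\subset X$ for which there is $u>0$ with
\[
\tilde\nu(h(Z))=u\,\nu(Z)\ \text{ for all Borel }Z\subset Y,\qquad u\Gamma=\tilde\Gamma .
\]
In particular, the continued fractions of $\alpha$ and $\tilde\alpha$ have a common tail.
\end{theorem}

If $\alpha$ is not quadratic, at most one $u>0$ satisfies $u\Gamma=\tilde\Gamma$. In that case $h(\Sigma)=\tilde\Sigma$ forces $u=1$, and hence $\tilde\alpha\in\{\alpha,1-\alpha\}$. (Compare the questions in \cite[Appendix B]{Lu}.)

Harmonic measure is a familiar tool in local rigidity problems for Julia sets \cite{DFG,JX}, and $\nu$ plays that role here, although $\Sigma$ carries no dynamics in general. We also need to know that all gaps are open, both in $\Sigma$ and in its limits under magnification. For $\Sigma$ itself in the diagonal model this is a theorem of Band, Beckus and Loewy \cite{BBL}. Lemma \ref{open} gives a different proof, which applies to the limits as well.

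\section{Proof of Theorem \ref{rigid}}

The idea is to magnify $\Sigma$ until it converges to a closed set $K$. The Lyapunov exponent then converges to a function that $K$ determines up to a factor, and so $K$ determines the limit of $\nu$ up to a factor. A $C^1$ map does not change $K$. Hence at each small scale $h$ multiplies $\nu$ by a nearly constant number. The masses of pieces of $K$ generate a group of rank at most two, and this arithmetic constraint keeps the number from drifting as the scale decreases.

Let $N(E)=\nu(-\infty,E]$ and let $L\ge0$ be the Lyapunov exponent. The function $N$ is continuous, and $L(z)=\int\log|z-E|\,d\nu(E)+\mathrm{const}$ by the Thouless formula \cite[Chapter 5]{Te}. Moreover $\Sigma=\{L=0\}$ \cite{BIST,DL,BP}. Being upper semicontinuous, and harmonic off its zero set, $L$ is continuous. For real $E$ and $y>0$,
\begin{equation}\label{vertical}
L(E+iy)\text{ increases strictly to }\infty,\qquad L(E+iy)/y\text{ is nonincreasing}.
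\end{equation}
(The second property holds for every positive harmonic function on a half-plane.) We will use the uniqueness of the symmetric Martin function; see \cite[Section 4]{EY} and \cite{Ben}. For compact $F$ this is the uniqueness of Green's function.

\begin{lemma}\label{martin}
Let $F\subsetneq\R$ be closed and nonempty. Up to a constant factor, there is at most one continuous function on $\C$ that is symmetric under $z\mapsto\bar z$, vanishes on $F$, and is positive and harmonic off $F$.
\end{lemma}

\subsection{Periodic approximations}
To a letter $c\in\{0,1\}$ attach the matrix
\[
M_c(z)=\frac1{b(c)}\begin{pmatrix}v(c)-z&-1\\ b(c)^2&0\end{pmatrix},
\]
and extend to words by $M_{UV}=M_VM_U$. These are the transfer matrices for $(-1)^n\psi_n$. Let $t_W=\tr M_W$, and let $G_W\geq0$ be the logarithm of the spectral radius of $M_W$. Thus $G_W=\log(1+|t_W|)+O(1)$. For real $E$ and $\xi=(\xi_1,\xi_2)\in\R^2$, induction on the length of $W$ gives
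\begin{equation}\label{twist}
\det\big(M_W(E)\xi,\,M_W'(E)\xi\big)\ge\xi_1^2 .
\end{equation}

The matrices $M_c(E)$ act on the circle of rays. Measure angles in units of $\pi$ and lift these actions to $\R$, continuously in $E$, so that the lifts have fixed points when $E$ is very negative. Every word then has a lift, which commutes with integer translations. Let $r_W(E)$ be its translation number, and $r_W(J)$ the increment of $r_W$ over an interval $J$. We have
\begin{equation}\label{cos}
t_W=2\cos\pi r_W\ \text{ if }|t_W|\le2,\qquad r_W\in\Z\text{ and }(-1)^{r_W}t_W>0\ \text{ if }|t_W|\ge2 .
\end{equation}
If $r_V<k\in\Z$, then the lift of $V$ lies below the translation by $k$. Hence
\begin{equation}\label{rot}
r_V<k\ \Rightarrow\ r_{UV}\le r_U+k,\qquad r_V>k\ \Rightarrow\ r_{UV}\ge r_U+k .
\end{equation}
In particular $|r_{UV}-r_U-r_V|\le1$. Also $r_{UV}=r_{VU}$ and $r_{U^k}=kr_U$.

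We recall some Floquet theory \cite[Chapter 7]{Te}. The set $t_W^{-1}[-2,2]\subset\C$ consists of $|W|$ real intervals, the \emph{bands}, each mapped homeomorphically onto $[-2,2]$. On a band, $t_W'$ can vanish only where $M_W=\pm I$. The function $r_W$ is continuous and nondecreasing, and grows by $1$ across each band. The $W$-periodic operator has integrated density of states $r_W/|W|$ and Lyapunov exponent $G_W/|W|$, so $\Delta G_W=2\pi\,dr_W$.

A \emph{stage} is a pair of words $U,V$ with weights $w_U,w_V$, produced by the following Euclidean algorithm. Start from the letters $0,1$ with weights $1-\alpha,\alpha$. If $w_U>w_V$, the next stage consists of $U$ with weight $w_U-w_V$ and $UV$ with weight $w_V$; we say that $UV$ \emph{replaces} $V$. The weights always form a basis of $\Gamma$, and $w_U|U|+w_V|V|=1$. The words are factors of $(s_n)$ whose lengths tend to infinity. By unique ergodicity, along the stages,
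\begin{equation}\label{limits}
w_Ur_U+w_Vr_V\to N\ \text{ on }\R,\qquad w_UG_U+w_VG_V\to L\ \text{ on }\C\setminus\R .
\end{equation}
The trace of the commutator of $M_U$ and $M_V$ is the same at every stage. At the first stage it equals $2+\lambda^2$. With $\rho=\sqrt{4+\lambda^2}>2$, the Fricke identity therefore reads
\begin{equation}\label{fricke}
t_U^2+t_V^2+t_{UV}^2-t_Ut_Vt_{UV}=\rho^2 .
\end{equation}

Our first lemma provides bounded distortion at every coupling.

\begin{lemma}\label{koebe}
Let $W$ belong to a stage. Then $t_W'\neq0$ wherever $|t_W|<\rho$. Consequently there is $c=c(\lambda)>0$ such that, for every band $B$ of $t_W$, we have $c\le|B|\,|t_W'|\le1/c$ on $B$, and $|t_W|<\rho$ on the complex $c|B|$-neighborhood of $B$.
\end{lemma}

\begin{proof}
The zeros of $t_W$ are real, so its critical points are real. Letters have linear traces, so let $W=UV$ for a stage $U,V$. Since $M_U$ and $M_V$ never commute, $M_W\ne\pm I$. This settles the case $|t_W|\le2$.

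Suppose $2<|t_W(E)|<\rho$. Let $\xi^+$ and $\xi^-$ be the attracting and repelling directions of $M_{UV}$. Those of $M_{VU}$ are $M_U\xi^+$ and $M_U\xi^-$. Let $(m_{ij})$ be the matrix of $M_U$ in the basis $\xi^+,\xi^-$. The commutator of $M_W$ and $M_U$ has trace $2-m_{12}m_{21}(t_W^2-4)=2+\lambda^2$, whence
\[
\frac{m_{11}m_{22}}{m_{12}m_{21}}=\frac{\rho^2-t_W^2}{\lambda^2}\in(0,1).
\]
In the associated projective coordinate, $\xi^-$, $M_U\xi^+$, $M_U\xi^-$, $\xi^+$ are the points $0$, $m_{11}/m_{21}$, $m_{12}/m_{22}$, $\infty$. They therefore occur in this cyclic order. In a fixed chart they become $x_1<x_2<x_3<x_4$, and the quantity above is the cross-ratio
\[
\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)} .
\]
Its partial derivatives are positive in $x_2,x_4$ and negative in $x_1,x_3$. By \eqref{twist} and the implicit function theorem, as $E$ increases the attracting points $x_2,x_4$ move weakly in one direction and the repelling points $x_1,x_3$ move weakly in the other. At least one of $\xi^\pm$ has nonzero speed, because $\xi_1$ vanishes on only one direction. So the cross-ratio has nonzero derivative, and $t_W'(E)\ne0$.

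Each inverse branch $[-2,2]\to B$ of $t_W$ thus extends univalently to the disc of radius $\rho$. The remaining assertions follow from Koebe's theorems.
\end{proof}

\begin{lemma}\label{estimates}
There is $C_0=C_0(\lambda)>0$ such that at every stage:
\begin{enumerate}[\rm(i)]
\item If $r_U(E)\le k$ and $r_V(E)\le l$ with $k,l\in\Z$, then $N(E)\le kw_U+lw_V$. The same holds with all three inequalities reversed.
\item $|G_{UV}-G_U-G_V|\le C_0$ on $\C$.
\item $|L-w_UG_U-w_VG_V|\le C_0(w_U+w_V)$ on $\C$, and $|N-w_Ur_U-w_Vr_V|\le w_U+w_V$ on $\R$.
\item If $\sin\pi r_U\,\sin\pi r_V<0$, then $t_{UV}\ge2\cos\pi(r_U+r_V)+\rho-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a form of the escape condition of \cite{Su,BIST}. Let $\bar t=\tr M_UM_V^{-1}=t_Ut_V-t_{UV}$. We claim that for real $E$,
\begin{equation}\label{escape}
|t_U|,|t_V|\ge2\ \Rightarrow\ |\bar t|\le\tfrac12|t_Ut_V|,\ \text{ that is, }\ \tfrac12\le \frac{t_{UV}}{t_Ut_V}\le\tfrac32 .
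\end{equation}
At the first stage $\bar t=b(0)/b(1)+b(1)/b(0)$. This equals $2$ in the diagonal model, while in the off-diagonal model the hypothesis gives $|E|\ge2\max b$. In both cases \eqref{escape} follows. At a later stage we may write $V=UV_0$, so that $\bar t=t_{V_0}$. Either $|\bar t|\le 2$, or by induction $|\bar t|\le|t_V|$. This proves \eqref{escape}.

(i) We have $r_{UV}\le k+l$. If one hypothesis is strict, this is \eqref{rot}. If both are equalities, then \eqref{escape} and \eqref{cos} show that $r_{UV}-k-l$ is an even integer, hence zero. Now iterate and use \eqref{limits}.

(ii) The difference is continuous, harmonic off $\R$, and bounded at infinity, so it suffices to bound it on $\R$. If $|t_U|,|t_V|\ge2$, use \eqref{escape}. If, say, $|t_V|\le2$, then \eqref{fricke} gives $(|t_{UV}|-|t_U|)^2\le\rho^2$.

(iii) When $V$ is replaced, $w_UG_U+w_VG_V$ changes by at most $C_0w_V$, and the total weight drops by $w_V$. Sum over all later stages, and use \eqref{limits} and continuity. The estimate for $N$ is proved in the same way.

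(iv) We have $M_U=\cos(\pi r_U)I+\sin(\pi r_U)R_U$, where $R_U$ is conjugate in $SL_2(\R)$ to the rotation by $\pi/2$, and likewise for $V$. Since $\tr R_UR_V\le-2$, we get $t_{UV}>t_Ut_V/2$. Solving \eqref{fricke},
\[
t_{UV}=2\cos\pi r_U\cos\pi r_V+\sqrt{4\sin^2\pi r_U\sin^2\pi r_V+\lambda^2}.
\]
Finally, $\sqrt{x^2+\lambda^2}\ge x+\rho-2$ for $0\le x\le2$.
\end{proof}

Put $\theta_0=1$, $\theta_1=\alpha$ and $\theta_{n+1}=\theta_{n-1}-a_n\theta_n$, so that $\theta_{n+1}/\theta_n=[a_{n+1},a_{n+2},\dots]$. Put $W_0=0$, $W_1=0^{a_1-1}1$ and $W_{n+1}=W_n^{a_{n+1}}W_{n-1}$, and write $t_n,G_n,r_n$ for the functions attached to $W_n$. The pair $W_n,W_{n-1}$ is a stage with weights $\theta_n,\theta_{n+1}$. For $n\ge2$ let $S_n$ be the stage just before it. It contains $W_{n-1}$, and its weights $\theta_n+\theta_{n+1}$ and $\theta_n$ are both comparable to $\theta_n$. Lemma \ref{estimates}(ii) at $S_n$ gives $G_{n-1}\le G_n+C_0$. Part (iii) then gives
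\begin{equation}\label{LG}
G_n-2C_0\le L/\theta_n\le2G_n+3C_0 .
\end{equation}
In particular $G_n\le2C_0$ on $\Sigma$. From \eqref{rot}, and from (iii) at the stage $W_{n+1},W_n$, we get
\begin{equation}\label{Nr}
|r_{n+1}-a_{n+1}r_n-r_{n-1}|\le1,\qquad|N-\theta_nr_n-\theta_{n+1}r_{n-1}|\le3\theta_{n+1}.
\end{equation}

It will be useful to \emph{change the lifts} at a stage by integers $k,l$. This means replacing $M_U,M_V$ by $(-1)^kM_U,(-1)^lM_V$ and $r_U,r_V$ by $r_U-k,r_V-l$, adjusting all later words accordingly, and subtracting $kw_U+lw_V$ from $N$. Formulas \eqref{cos}--\eqref{fricke} and both lemmas remain true from that stage on.

\subsection{Magnifying the spectrum}
Fix $C_0$ large enough for both $H$ and $\tilde H$. For $E\in\Sigma$ and $n\ge2$ define the scale $\delta_n(E)>0$ by
\[
L(E+i\delta_n(E))=8C_0\theta_n .
\]
The functions $\delta_n$ are continuous and decrease uniformly to $0$.

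Given $E_j\in\Sigma$ and $n_j\ge2$, let $\phi_j(z)=E_j+\delta_{n_j}(E_j)z$. We usually write $n$ for $n_j$. Change the lifts at $S_n$ so that both translation numbers at $E_j$ lie in $[0,1)$. We call $(E_j,n_j)$ a \emph{zoom} if the following hold as $j\to\infty$.
\begin{itemize}
\item For each $k\ge1$, $a_{n+k}$ converges in $\N\cup\{\infty\}$.
\item $\phi_j^{-1}(\Sigma)$ converges to a closed set $K\ni0$, in the sense that the distance functions converge.
\item $L\circ\phi_j/\theta_n$ converges in $L^1_{\rm loc}$, and locally uniformly off $\R$, to a subharmonic function $\LL$. Also $N\circ\phi_j/\theta_n$ converges locally uniformly to a distribution function $\NN$ of the measure $\mu=\Delta\LL/2\pi$.
\item For each $k\ge0$ and each of the two words $W$ in the $k$th stage after $S_n$, the functions $t_W\circ\phi_j$ and $r_W\circ\phi_j$ converge locally uniformly on $\C$ and on $\R$, respectively.
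\end{itemize}

Every sequence has a subsequence that is a zoom. Indeed, $L\circ\phi_j/\theta_n$ is locally bounded, uniformly in $j$, by Harnack's inequality and \eqref{vertical}. So a limit $\LL\ge0$ exists, the Riesz measures converge, and $\mu$ has no atoms. Lemma \ref{estimates}(ii),(iii) bounds the traces locally. The translation numbers are then equicontinuous by \eqref{cos}.

By \eqref{LG}, $G_n(\phi_j(0))\le2C_0$ and $G_n(\phi_j(i))\ge\frac52C_0$. So the entire function $t=\lim t_n\circ\phi_j$ is nonconstant, and $\LL$ is unbounded. A nonnegative harmonic function on $\C$ is constant, so $\mu\ne0$. The Thouless formula now gives
\begin{equation}\label{growth}
\LL(iy)-\LL(i)\ge\frac12\int\log\frac{x^2+y^2}{x^2+1}\,d\mu(x)\to\infty\qquad(y\to\infty).
\end{equation}

\begin{lemma}\label{ratio}
We have $\delta_n/\delta_{n+1}>a_{n+1}$. For each $A$, the ratio $\delta_n(E)/\delta_{n+1}(E)$ is bounded over all $E\in\Sigma$ and all $n$ with $a_{n+1}\le A$.
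\end{lemma}

\begin{proof}
The first assertion follows from \eqref{vertical}. If the second failed, some zoom $(E_j,n_j+1)$ would have $\LL(iy)\le8C_0(A+1)$ for all $y$, contrary to \eqref{growth}.
\end{proof}

A zoom has \emph{finite type} if all the limits of $a_{n+k}$ are finite. Then $\beta=\lim\theta_{n+1}/\theta_n$ is irrational. The weights of the $k$th stage after $S_n$, divided by $\theta_n$, converge to a basis of $\Z+\beta\Z$. These limit weights follow the Euclidean algorithm, and tend to $0$ as $k\to\infty$. The next proof is a trace reduction argument in the spirit of \cite{Go}.

\begin{lemma}\label{open}
In a zoom of finite type, let $\gamma\in\Z+\beta\Z$ lie strictly between two values of $\NN$. Then $\NN^{-1}(\gamma)$ is an interval of positive length.
\end{lemma}

\begin{proof}
In this proof $t_W,r_W,w_W$ denote the limits. By Lemma \ref{estimates}(ii), both traces are nonconstant at all stages after $W_n,W_{n-1}$, and we use only these stages. Formulas \eqref{cos}, \eqref{rot}, \eqref{fricke} and Lemma \ref{estimates}(iv) pass to the limit. So does the first assertion of Lemma \ref{koebe}, by Hurwitz's theorem. Lemma \ref{estimates}(i) passes to the limit off the discrete set where $t_U$ or $t_V$ equals $\pm2$.

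Change the lifts so that $\gamma=0$, and suppose that $\NN^{-1}(0)=\{x_0\}$. Call $W$ \emph{positive} if $r_W>0$ on $(x_0,\infty)$, and \emph{negative} if $r_W<0$ on $(-\infty,x_0)$. By Lemma \ref{estimates}(i) and monotonicity, each stage has a positive word and a negative word. No word is both, since its trace would have the local maximum $2$ at $x_0$. So each stage consists of a positive word $U$ and a negative word $V$, and the new word has the sign of the word it replaces. Each of the two is replaced infinitely often.

Put $\sigma=r_U(x_0)\ge0$ and $\tau=-r_V(x_0)\ge0$. Applying \eqref{rot} on either side of $x_0$ gives $-\tau\le r_{UV}(x_0)\le\sigma$. Thus $\sigma$ and $\tau$ are nonincreasing along the stages.

Suppose that $\sigma\ge1$ at all stages. If eventually $\tau\le1$, then Lemma \ref{estimates}(i), applied to the right of $x_0$, gives $0=\NN(x_0)\ge w_U-w_V$ at all late stages. This is false whenever $V$ is replaced. So $\tau>1$ at all stages. But then by \eqref{rot} $\sigma$ drops by at least $1$ whenever $U$ is replaced, which is absurd. Hence eventually $\sigma<1$, and by symmetry eventually $\tau<1$.

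From then on $t_U(x_0)=2\cos\pi\sigma$ and $t_V(x_0)=2\cos\pi\tau$. We cannot have $\sigma=\tau=0$, since all three traces in \eqref{fricke} would equal $2$. So there are points arbitrarily near $x_0$ where $0<r_U<1$ and $-1<r_V<0$. Lemma \ref{estimates}(iv) gives
\[
t_{UV}(x_0)\ge2\cos\pi(\sigma-\tau)+\rho-2 .
\]
Let $\sigma_*,\tau_*\in[0,1)$ be the limits of $\sigma,\tau$, and say $\sigma_*\ge\tau_*$. Along the stages at which $U$ is replaced we obtain $\cos\pi\sigma_*>\cos\pi(\sigma_*-\tau_*)$, a contradiction.
\end{proof}

For large partial quotients we need the following criterion.

\begin{lemma}\label{sparse}
Let $\phi_j$ be any increasing affine maps with $\phi_j^{-1}(\Sigma)\to K$, and let $J$ be a bounded open interval. If $G_{m_j}(\phi_j(i))\to\infty$ and $r_{m_j}(\phi_j(J))$ is bounded, where $m_j\geq 2$, then $K\cap J$ is finite.
\end{lemma}

\begin{proof}
Boundedly many bands of $t_{m_j}\circ\phi_j$ meet $J$. By Harnack's inequality, $G_{m_j}\circ\phi_j\to\infty$ locally uniformly off $\R$. So by Lemma \ref{koebe} the lengths of these bands tend to $0$. Along a subsequence they converge to a finite set $F$. Near a point of $J\setminus F$ the functions $G_{m_j}\circ\phi_j$ are positive and harmonic, so they tend to infinity there too. Since $G_{m_j}\le2C_0$ on $\Sigma$, that point is not in $K$.
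\end{proof}

Let $K^*$ denote the set of points all of whose neighborhoods meet $K$ in an uncountable set.

\begin{lemma}\label{structure}
In every zoom, $\LL$ is continuous, vanishes on $K^*$, and is positive and harmonic off $K^*$. The set $K$ has an uncountable piece. It contains an interval if and only if the zoom is not of finite type. Moreover:
\begin{enumerate}[\rm(i)]
\item If the zoom has finite type and $x,y\in\R\setminus K$, there are $k,l\in\Z$ such that
\[
N(\phi_j(x))-N(\phi_j(y))=k\theta_n+l\theta_{n+1}\quad\text{for all large }j .
\]
The pairs $(k,l)$ arising from $x,y\in(-1,1)\setminus K$ generate $\Z^2$.
\item If $a_{n+1}\to\infty$, every component of $K^*$ is a compact interval of $\mu$-measure $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the zoom has finite type. Applying Lemma \ref{estimates}(iii) at late stages shows that $L\circ\phi_j/\theta_n\to\LL$ locally uniformly on $\C$. So $\LL$ is continuous, vanishes on $K$, and is harmonic off $K$. Since $\LL(\pm i)>0$, the minimum principle shows that $\LL>0$ off $K$ and that $K$ is the support of $\mu$. As $\mu$ has no atoms, $K=K^*$. By Lemma \ref{open}, $\NN$ is not strictly increasing on any interval. So $K$ is nowhere dense, and it has uncountable pieces.

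If $x\notin K$, then $\LL(x)>0$. By \eqref{LG} there is $p$ such that $G_{n+p}$ and $G_{n+p+1}$ are positive at $\phi_j(x)$ for large $j$. The two translation numbers there are integers, and they converge, so they are eventually constant. By Lemma \ref{estimates}(i), $N(\phi_j(x))$ (with the changed lifts) is then a fixed integer combination of $\theta_{n+p+1}$ and $\theta_{n+p+2}$, and hence of $\theta_n$ and $\theta_{n+1}$. This gives the formula in (i), with $k+l\beta=\NN(x)-\NN(y)$. Since $0\in K$, we have $\NN(-1)<\NN(1)$. By Lemma \ref{open}, every element of the dense group $\Z+\beta\Z$ between these two values is attained off $K$. The differences of these elements generate the group, which proves (i).

Suppose next that $a=a_{n+1}\to\infty$, and let $G=\lim G_n\circ\phi_j$. The functions $r_{n-1}\circ\phi_j$ converge, so \eqref{Nr} gives $\Delta\LL=\Delta G$. By the Cayley--Hamilton theorem, $t_{n+1}$ is a linear combination of $t_{W_nW_{n-1}}$ and $t_{n-1}$ with coefficients of modulus at most $ae^{aG_n}$. So $G_{n+1}\le aG_n+\log a+O(1)$ on the $\phi_j$-image of any compact set. Since $L\le\theta_{n+1}(G_{n+1}+G_n+2C_0)$, we get $\LL\le G$. The harmonic function $G-\LL\ge0$ is therefore constant. It is zero, because $\LL\geq0$ and $G$ vanishes on the set $F=t^{-1}[-2,2]$, which is nonempty as $t$ is nonconstant.

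By Hurwitz's theorem, $F$ is real and $t'\ne0$ on $F$. Near a point of $F$, the inverse branches of $t_n\circ\phi_j$ converge to an inverse branch of $t$, and by Koebe's theorem they converge on the whole disc of radius $\rho$. So each component of $F$ is a compact interval of $\mu$-measure $1$, flanked by intervals disjoint from $F$. Also $F=\operatorname{supp}\mu\subset K$.

Let $J$ be a bounded open interval whose closure misses $F$. Then $r_n(\phi_j(J))=0$ for large $j$, so $r_{n+1}(\phi_j(J))$ is bounded by \eqref{Nr}. By \eqref{LG}, $G_{n+1}(\phi_j(i))\to\infty$. Lemma \ref{sparse} shows that $K\cap J$ is finite. Hence $K\setminus F$ is countable, $K^*=F$, and each component of $F$ lies in a piece of $K$.

In the remaining case, let $k\ge1$ be least with $a_{n+k+1}\to\infty$. By Lemma \ref{ratio}, a subsequence of $(E_j,n_j+k)$ is a zoom with the same $K$ and $\LL$, up to a dilation and a constant factor. The previous case applies to it.
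\end{proof}

A constant sequence is a zoom of finite type. So Lemmas \ref{open} and \ref{structure} also show that
\begin{equation}\label{labels}
N(\R\setminus\Sigma)=\Gamma\cap[0,1].
\end{equation}
The next lemma lets us recognize the scales $\delta_n$ from the geometry of $\Sigma$.

\begin{lemma}\label{between}
Let $E_j\in\Sigma$ and $\phi_j(z)=E_j+\vre_jz$, where $\vre_j/\delta_{n_j}(E_j)\to0$ and $\vre_j/\delta_{n_j+1}(E_j)\to\infty$. If $\phi_j^{-1}(\Sigma)\to K$, then every piece of $K$ is finite.
\end{lemma}

\begin{proof}
We may assume that $(E_j,n_j)$ and $(E_j,n_j+1)$ are zooms. By \eqref{growth} for the second, $L(\phi_j(i))/\theta_{n+1}\to\infty$. So $G_{n+1}(\phi_j(i))\to\infty$. Let $J=(x,y)$ with $x,y\notin K$. By Lemma \ref{sparse} it suffices to bound $r_{n+1}(\phi_j(J))$. The first zoom shows that $r_{n-1}(\phi_j(J))\to0$. By \eqref{Nr} it remains to bound $a_{n+1}r_n(\phi_j(J))$.

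Choose $\eta>0$ so that $J_1=[x-\eta,x]$ and $J_2=[y,y+\eta]$ miss $K$. For large $j$ the function $N$ is constant on each $\phi_j(J_k)$, so $a_{n+1}r_n(\phi_j(J_k))\le6$ by \eqref{Nr}.

Let $B=[e_1,e_2]$ be a band of $t_n$ that meets $\phi_j(J)$. The first zoom gives $|t_n'|=O(1/\delta_n(E_j))$ on $\phi_j(J)$, so $|B|/\vre_j\to\infty$ by Lemma \ref{koebe}. Thus there are at most two such bands, and each contains $\phi_j(J_k)$ for $k=1$ or $k=2$. By \eqref{cos} and Lemma \ref{koebe}, the density of $dr_n$ on $B$ is comparable to $((E-e_1)(e_2-E))^{-1/2}$. This is a doubling weight, so $r_n(B\cap\phi_j(J))\le C\,r_n(\phi_j(J_k))$ with $C$ independent of $j$. The bound follows.
\end{proof}

\subsection{Comparing two spectra}

\begin{proof}[Proof of Theorem \ref{rigid}]
Up to unitary equivalence and an additive constant, $-\tilde H$ is a Sturmian Hamiltonian of frequency $\tilde\alpha$ or $1-\tilde\alpha$. So we may assume $h'>0$. For $E\in X$ put
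\[
\hat\delta_m(E)=\frac{\tilde\delta_m(h(E))}{h'(E)},\qquad
\kappa_n(E)=\frac{\tilde L\big(h(E)+ih'(E)\delta_n(E)\big)}{L\big(E+i\delta_n(E)\big)} .
\]
Since $h$ is $C^1$, whenever $E_j\in X$ and $\vre_j\to0$, the sets
\begin{equation}\label{same}
\frac{\Sigma-E_j}{\vre_j}\qquad\text{and}\qquad\frac{\tilde\Sigma-h(E_j)}{h'(E_j)\vre_j}
\end{equation}
have the same limits.

Say that $n$ and $m$ are \emph{matched} at $E$ if $C_1^{-1}\le\hat\delta_m(E)/\delta_n(E)\le C_1$. We can fix $C_1$ so that, at every $E\in X$, each large $n$ is matched with some $m$ and each large $m$ is matched with some $n$. Otherwise a common limit in \eqref{same} would have an uncountable piece by Lemma \ref{structure}, and only finite pieces by Lemma \ref{between}. For matched indices, \eqref{vertical} gives
\begin{equation}\label{coarse}
C_1^{-1}\le\kappa_n(E)\,\theta_n/\tilde\theta_m\le C_1 .
\end{equation}

Consider a zoom with $E_j\in X$ and $n_j\to\infty$, and let $m_j$ be matched with $n_j$. Along a subsequence, $(h(E_j),m_j)$ is a zoom for $\tilde H$. Its limit set is a dilate of $K$. By Lemma \ref{structure} for both operators and Lemma \ref{martin}, the functions
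\[
\frac{\tilde L\big(h(E_j)+h'(E_j)\delta_n(E_j)z\big)}{\kappa_n(E_j)\theta_n}
\]
converge to a multiple of $\LL$. Evaluating at $z=i$ shows that the limit is $\LL$. Taking Laplacians, we get for all real $x,y$
\begin{equation}\label{affine}
\frac{\tilde N(h(\phi_j(x)))-\tilde N(h(\phi_j(y)))}{\kappa_n(E_j)\theta_n}\to\NN(x)-\NN(y).
\end{equation}
Evaluating instead at $z=i\delta_{n+1}/\delta_n$ and using Lemma \ref{ratio}, we get for each $A$
\begin{equation}\label{slow}
\kappa_{n+1}/\kappa_n\to1\ \text{ uniformly on $X$, as $n\to\infty$ with }a_{n+1}\le A .
\end{equation}

We now show that these small changes do not accumulate. Fix $A$, and call $n$ \emph{$T$-tame} if $n\ge T$ and $a_{n+1},\dots,a_{n+T}\le A$.

\begin{claim}\label{tame}
There are $T_0$ and locally constant functions $u_n$ on $X$, defined for $T_0$-tame $n$, with the following property. For each $\vre>0$ there is $T>T_0$ such that $u_{n+1}=u_n$ and $|u_n/\kappa_n-1|<\vre$ for all $T$-tame $n$.
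\end{claim}

\begin{proof}[Proof of Claim \ref{tame}]
Let
\[
\V_n(E)=\{x\in\R:\ |x-E|<\delta_n(E),\ \dist(x,\Sigma)>\delta_n(E)/T_0\}.
\]
If $T_0$ is large, then for all $T_0$-tame $n$ and all $E\in X$, the differences of the values of $N$ on $\V_n(E)$ generate $\Gamma$. Indeed, counterexamples with $T_0\to\infty$ would give a zoom of finite type that violates Lemma \ref{structure}(i). Fix such a $T_0$.

We show that if $T$ is large, $n$ is $T$-tame and $E\in X$, there is a homomorphism $\Lambda\colon\Gamma\to\tilde\Gamma$ with $|\Lambda(1)/\kappa_n(E)-1|<\vre$ and
\begin{equation}\label{exact}
\tilde N(h(x))-\tilde N(h(y))=\Lambda\big(N(x)-N(y)\big)\qquad\text{for }x,y\in\V_n(E)\cup\V_{n+1}(E).
\end{equation}
Suppose not. Counterexamples with $T\to\infty$ give a zoom of finite type, together with a matched zoom for $\tilde H$. The latter has finite type too, because $K$ contains no interval. We may assume that $\kappa_n\theta_n/\tilde\theta_m\to c>0$. By \eqref{affine} and Lemma \ref{structure}(i), multiplication by $c$ maps $\Z+\beta\Z$ into $\Z+\tilde\beta\Z$. Take its integer matrix in the bases $(1,\beta)$ and $(1,\tilde\beta)$. Let $\Lambda$ have the same matrix in the bases $(\theta_n,\theta_{n+1})$ and $(\tilde\theta_m,\tilde\theta_{m+1})$.

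By Lemma \ref{ratio}, for large $j$ the sets $\phi_j^{-1}(\V_n\cup\V_{n+1})$ lie in a fixed finite union of compact intervals disjoint from $K$. On each of these, $N\circ\phi_j$ and $\tilde N\circ h\circ\phi_j$ are constant for large $j$. So \eqref{exact} holds for large $j$, by \eqref{affine} and Lemma \ref{structure}(i) for both zooms. Also $\Lambda(\theta_k)/(\kappa_n\theta_k)\to1$ for $k=n,n+1$. Since $1=|W_n|\theta_n+|W_{n-1}|\theta_{n+1}$, it follows that $\Lambda(1)/\kappa_n\to1$. This is a contradiction.

Put $u_n(E)=\Lambda(1)$. The map $\Lambda$ is determined by \eqref{exact} at finitely many points of $\V_n(E)$. So it does not depend on $\vre$, and it is locally constant in $E$. It is equally determined by $\V_{n+1}(E)$, so $u_{n+1}=u_n$ when both are defined. The claim follows after enlarging $T_0$ and $T$.
\end{proof}

Let $E_0\in X$. We will find a piece $Y\subset X$ containing $E_0$, a sequence $n_j\to\infty$, and $u\in[0,\infty]$ such that
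\begin{equation}\label{goal}
\kappa_{n_j}(E)\to u\qquad\text{for every }E\in Y.
\end{equation}
If $(a_n)$ is bounded, this is immediate from Claim \ref{tame}.

Suppose that $(a_n)$ is unbounded. By Lemma \ref{ratio} we can choose $A>C_1^2$ so large that $\tilde\delta_m/\tilde\delta_{m+1}\ge A/C_1^2$ at some point implies $\tilde a_{m+1}>4C_1^4$. Call $n$ a \emph{break} if $a_{n+1}>A$. If $n<n'$ are large consecutive breaks, then
\begin{equation}\label{stretch}
\tfrac12\le\kappa_{n'}/\kappa_{n+1}\le2\quad\text{on }X.
\end{equation}
To see this, apply Claim \ref{tame} with $\vre=1/10$ to the indices from $n+1$ to $n'-T$, and apply \eqref{slow} to the at most $T$ remaining steps.

Let $n$ be a large break and $E\in X$. The interval $(C_1\delta_{n+1},\delta_n/C_1)$ is nonempty by Lemma \ref{ratio}. It contains no $\hat\delta_m$, since such an $m$ would be unmatched. So there is a unique $m=m(n,E)$ with
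\[
\hat\delta_{m+1}(E)\le C_1\delta_{n+1}(E)<\delta_n(E)/C_1\le\hat\delta_m(E),
\]
and by continuity it is locally constant in $E$. As $n$ and $n+1$ are each matched with some index, they are matched with $m$ and $m+1$, respectively. By the choice of $A$,
\begin{equation}\label{far}
\tilde\theta_m/\tilde\theta_{m+1}>4C_1^4 .
\end{equation}

Fix one large break and a piece $Y\subset X$ containing $E_0$ on which $m(n,\cdot)$ is constant. Then $m(n,\cdot)$ is constant on $Y$ at all later breaks. Indeed, suppose it equals $m$ at the break $n$, and let $n'$ be the next break. By \eqref{coarse} and \eqref{stretch}, $\tilde\theta_{m(n',E)}$ is within a factor $2C_1^2$ of $\theta_{n'}\tilde\theta_{m+1}/\theta_{n+1}$, which does not depend on $E\in Y$. By \eqref{far}, two different values of $m(n',E)$ cannot both have this property.

Now take breaks $n_j$ with $a_{n_j+1}\to\infty$, and let $m_j$ be the corresponding constants. By Lemma \ref{ratio}, $\tilde a_{m_j+1}\to\infty$. For $E\in Y$, apply Lemma \ref{structure}(ii) to zooms extracted from $(E,n_j)$ and $(h(E),m_j)$. A component of $K^*$ has mass $1$ in both, so \eqref{affine} gives $\kappa_{n_j}(E)\theta_{n_j}/\tilde\theta_{m_j}\to1$. Passing to a subsequence along which $\tilde\theta_{m_j}/\theta_{n_j}$ converges in $[0,\infty]$, we obtain \eqref{goal}.

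To finish, let $\nu_1=\nu|_Y$ and $\nu_2(Z)=\tilde\nu(h(Z\cap Y))$. Given $E\in Y$, extract a zoom from $(E,n_j)$ and choose $R$ with $\mu[-R,R]>0$. By \eqref{affine} and \eqref{goal}, the intervals $I_j=\phi_j[-R,R]$, which are centered at $E$ and shrink to it, satisfy $\nu_2(I_j)/\nu_1(I_j)\to u$. So at every point of $Y$, the lower derivative of $\nu_2$ with respect to $\nu_1$ is at most $u$, and the upper derivative is at least $u$. By the differentiation lemma for Radon measures \cite[Lemma 2.13]{Ma}, $\nu_2\le s\nu_1$ for all $s>u$ and $\nu_2\ge s\nu_1$ for all $s<u$. Both measures are finite and nonzero, so $0<u<\infty$ and $\nu_2=u\nu_1$.

By \eqref{labels}, the masses of the pieces of $Y$ generate $\Gamma$, and those of $h(Y)$ generate $\tilde\Gamma$. Hence $u\Gamma=\tilde\Gamma$. Thus $\alpha$ and $\tilde\alpha$ are $GL_2(\Z)$-equivalent, and by Serret's theorem their continued fractions have a common tail.
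\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathcal S\subset\R^3$ be the smooth surface $x^2+y^2+z^2-xyz=\rho^2$. Automorphisms of the free group on two letters act on $\mathcal S$ through the triple $(t_U,t_V,t_{UV})$. We need the following theorem of Cantat; see \cite[Theorem 1.2 and Section 5]{Can} and \cite[Section 4]{Mei}.

\begin{lemma}\label{horseshoe}
Let $f\colon\mathcal S\to\mathcal S$ be induced by an automorphism whose matrix in $GL_2(\Z)$ has spectral radius greater than $1$. Then the set $\Omega$ of points with bounded full orbit is a horseshoe, that is, a compact, totally disconnected, transitive, locally maximal hyperbolic set.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (c). If (c) holds, an inverse branch of an iterate of $\Psi$ maps $C_1$ onto a smaller piece inside $C_1$, which gives (d).

Suppose that (a) fails, so that $\alpha$ is not quadratic. If $u>0$ and $u\Gamma=\Gamma$, then $u=k+l\alpha$ and $u\alpha\in\Gamma$, which forces $l=0$. The same applies to $1/u$, so $u=1$. By Theorem \ref{rigid}, every $C^1$ diffeomorphism between pieces of $\Sigma$ preserves $\nu$. Since $\nu$ has support $\Sigma$, (d) fails. If $\Sigma$ were the limit set of an IFS $f_1,\dots,f_k$ as in the statement, then $k\geq2$, and each $f_i$ would map the part of $\Sigma$ in each interval of its domain onto a piece. So $\Sigma$ would be a disjoint union of $k$ sets of measure $1$, which is impossible.

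It remains to show that (a) implies (b). Let $(a_n)$ have period $p$ from $n_0\geq2$ on, and let $\ell(E)\in\mathcal S$ be the triple of traces at the stage $S_{n_0}$. The triple at $S_{n_0+kp}$ is $f^k(\ell(E))$, for a map $f$ as in Lemma \ref{horseshoe}. By Lemma \ref{estimates}(ii),(iii), the forward orbit of $\ell(\Sigma)$ lies in one compact set. It therefore approaches $\Omega$ uniformly, and $\ell(\Sigma)\subset W^s(\Omega)$ by local maximality. Conversely, a bounded forward orbit forces $L(E)=0$. Thus $\Sigma=\ell^{-1}(W^s(\Omega))$.

The curve $\ell$ is transversal to the stable manifolds. Otherwise, at some $E\in\Sigma$ the derivatives of all three traces at $S_{n_0+kp}$ would tend to $0$ as $k\to\infty$. But at each stage $E$ lies in a band of one of the two words, since otherwise $N$ would be constant near $E$ by Lemma \ref{estimates}(i). The lengths of all bands are bounded above, so Lemma \ref{koebe} bounds the corresponding derivative away from $0$.

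The rest is standard. The stable holonomies of a surface horseshoe are $C^{1+\vre}$, and a Markov partition cuts out finitely many unstable Cantor sets $Q_1,\dots,Q_d$. Each $Q_i$ is a disjoint union of pieces that are contracted $C^{1+\vre}$ copies of the $Q_j$, according to an irreducible transition matrix \cite[Chapter 4 and Appendices 1, 2]{PT}. By transversality and compactness, $\Sigma$ is a disjoint union of pieces $X_1,\dots,X_l$, each $C^{1+\vre}$ diffeomorphic to some $Q_i$, which we call its type. After subdividing, we may assume that every type occurs. Subdivide each $X_i$ further into very small pieces, with at least $l$ of each type. Let $\Psi$ map each small piece onto some $X_j$ of the same type, choosing the targets so that $\Psi(X_i)=\Sigma$ for all $i$. If the pieces are small enough then $|\Psi'|>1$, and (b) holds.
\end{proof}

The following example shows that Markov partitions cannot be replaced by IFSs in Conjecture \ref{conj}.

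\begin{exa}\label{example}
Let $\alpha=\sqrt6-2=[2,4,2,4,\dots]$, and let $D$ be a finite union of closed intervals. At no coupling is $\Sigma$ the limit set of finitely many contractions $D\to D$ that are $C^1$ diffeomorphisms onto disjoint images.
\end{exa}

\begin{proof}
Here $\Gamma=\Z[\sqrt6]$. The numbers $u>0$ with $u\Gamma=\Gamma$ are the powers of $5+2\sqrt6$, and they all lie in $1+2\Gamma$. Suppose that such an IFS exists. By Theorem \ref{rigid} and \eqref{labels}, $\nu(g(\Sigma))\in1+2\Gamma$ for every composition $g$ of its maps. For compositions of length $n$ the sets $g(\Sigma)$ partition $\Sigma$, and their diameters tend to $0$ with $n$. So every piece has mass in $\Z+2\Gamma$. But by \eqref{labels} some piece has mass $\alpha\notin\Z+2\Gamma$.
\end{proof}

\section{Further Questions}

Theorem \ref{rigid} recovers the tail of the frequency from a piece of the spectrum, but it makes no statement about the coupling.

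\begin{question}
Under the hypotheses of Theorem \ref{rigid}, must $\lambda=\tilde\lambda$?
\end{question}

Differentiability of $h$ is essential in \eqref{same}, where it makes the two limit sets equal.

\begin{question}
If pieces of $\Sigma$ and $\tilde\Sigma$ are related by a bi-Lipschitz homeomorphism of $\R$, must $\alpha$ and $\tilde\alpha$ have a common tail?
\end{question}

\end{document}
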